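\documentclass[11pt,twoside,a4paper]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=20cm,hmarginratio=1:1]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{teoA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\RP}{\mathbb{RP}^{1}}
\newcommand{\PSL}{\mathbb{P}SL}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GH}{\mathcal{GH}}
\newcommand{\tw}{\mathrm{tw}}

\title[Coordinates on the augmented AdS moduli space]{A short proof of the Fenchel-Nielsen parameterisation of the augmented moduli space of anti-de Sitter structures}
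\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tamburelli's theorem that the length and twist-bend parameters of globally hyperbolic maximal anti-de Sitter structures extend to coordinates on the augmented deformation space modulo Dehn twists. The analysis is reduced to a local Schwarz lemma on the disc, the behaviour at a pinched curve is read off from one orbit of points at infinity, and the inverse map is continuous by invariance of domain.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $S$ be a closed, oriented surface of genus $g\geq 2$. Globally hyperbolic maximal (GHM) anti-de Sitter structures on $S\times\R$ have two classical descriptions: by pairs of Fuchsian representations (\cite{Mess}), and by holomorphic quadratic differentials on marked Riemann surfaces (\cite{KS}). Tamburelli carried both over to punctured surfaces (\cite{Treg}) and assembled the resulting \emph{regular} structures into an augmented deformation space $\GH(S)^{aug}$, with one stratum $\GH(S,\D)^{reg}$ for each multi-curve $\D$ (\cite{TFN}).

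The second description gives this space its topology, namely that of the bundle of regular quadratic differentials over the augmented Teichm\"uller space. The first attaches to each curve of a pants decomposition a length and a twist-bend parameter in the algebra $\B=\R\oplus\tau\R$, $\tau^{2}=1$, the length lying in the cone $\C^{+}=\{a+\tau b \ | \ a>|b|\}$. The main theorem of \cite{TFN} (Theorem B there, made explicit in Theorem 4.4) says that these parameters recover the topology.

\begin{teoA}
Let $\D$ be a multi-curve on $S$ with $m$ components, let $\PP\supset\D$ be a pants decomposition, and let $G_{\D}$ be the group generated by the Dehn twists about the curves of $\D$. The set
\[
 \GH(S)^{aug,\D}=\bigcup_{\D'\subset\D}\GH(S,\D')^{reg}
\]
is an open, $G_{\D}$-invariant neighbourhood of $\GH(S,\D)^{reg}$ in $\GH(S)^{aug}$, and the $\B$-lengths and $\B$-twist-bend parameters define, by formulas \eqref{eq:H} and \eqref{eq:Phi} below, a homeomorphism
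\[
 \Phi_{\PP,\D}:\GH(S)^{aug,\D}/G_{\D}\rightarrow(\C^{+}\times\B)^{3g-3-m}\times\R^{4m} \ .
\]
\end{teoA}

The proof in \cite{TFN} establishes continuity and properness twice, first within each stratum and then across strata. Continuity rests on an extension to all strata of the degeneration theorem of \cite{Tdeg}, which is proved with Loftin's model metrics on plumbed necks (\cite{Loftin}), sub- and super-solutions, and a compactness and uniqueness argument. Properness rests on the convergence of the curves at infinity built from converging coordinates, and on compactness and uniqueness for the asymptotic Plateau problem.

The purpose of this paper is to give a simpler proof, for the same map and the same topology. It differs in three ways.
\begin{itemize}
 \item We do not quote the degeneration theorem. One application of the maximum principle compares the metrics of any two complete maximal discs (Lemma \ref{lm:schwarz}). The bound involves the two differentials only on a ball, so no analysis on the necks is needed and all strata are treated at once.
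 \item At a pinched curve with loxodromic limit holonomy, the divergence of the bending and its sign are obtained together, by moving one point of the curve at infinity into a fundamental interval for the holonomy.
 \item Properness is never checked. The map is a continuous bijection between manifolds of dimension $12g-12$, so invariance of domain applies. In particular the Plateau problem is not needed.
\end{itemize}
Apart from classical results, we quote only what is required to define $\GH(S)^{aug}$ and its topology. This is stated in Section \ref{sec:aug}, and the two descriptions of regular structures enter only as bijections of sets.

Several ideas come from earlier work. Loftin and Zhang (\cite{LZ}) used invariance of domain in the parallel setting of convex real projective structures: having proved their coordinate theorem, they applied it to simplify half of the main result of \cite{Loftin}. Here it serves to prove the coordinate theorem itself. Lemma \ref{lm:schwarz} adapts the barrier proof of the Schwarz lemma (\cite{Ahlfors}, \cite{Yau}; see \cite{Osserman} for a version on finite balls), and for equal differentials it reduces to a known uniqueness theorem (\cite{Wan}; see also \cite[Theorem 1.1]{Nie}). The passage from metrics to frames, holonomies and boundary curves follows the scheme of \cite{Tdeg}. The idea of watching a fixed point on the far side of the pinched curve is that of \cite[Claim 4.5]{TFN}, where the implication is run in the opposite direction.

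\subsection*{Outline of the paper} Section \ref{sec:discs} shows that a maximal disc depends continuously on its quadratic differential. Section \ref{sec:aug} recalls the augmented deformation space and applies this to convergent sequences in it. The parameters are defined in Section \ref{sec:FN}, and Theorem A is proved in Section \ref{sec:main}.

\section{Maximal discs in anti-de Sitter space}\label{sec:discs}

\subsection{Anti-de Sitter space} Let $X$ be three-dimensional anti-de Sitter space. The group $G=\PSL(2,\R)\times\PSL(2,\R)$ acts simply transitively on its oriented and time-oriented orthonormal frames, and factor by factor on its boundary $\partial X=\RP\times\RP$. Let $\Dd$ be the unit disc and $h=4|dz|^{2}/(1-|z|^{2})^{2}$ its hyperbolic metric. The universal cover of $X$ is $\Dd\times\R$ with the metric
\[
 h-\Big(\frac{1+|z|^{2}}{1-|z|^{2}}\Big)^{2}dt^{2} \ ,
\]
and the covering extends to a continuous map $\overline{\Dd}\times\R\rightarrow X\cup\partial X$.

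\subsection{Maximal discs} By a \emph{maximal disc} we mean a conformal space-like immersion $\sigma:\Dd\rightarrow X$, positively oriented with respect to its future unit normal, with zero mean curvature and complete induced metric $I=e^{2u}|dz|^{2}$. We recall three standard facts.

First, the second fundamental form is the real part of a holomorphic quadratic differential $q=f\,dz^{2}$. With $|q|_{I}=|f|e^{-2u}$, the Gauss equation is $K_{I}=-1+|q|_{I}^{2}$, that is,
\begin{equation}\label{eq:gauss}
 \Delta u=e^{2u}-|f|^{2}e^{-2u} \ .
\end{equation}
A complete maximal surface in $X$ has non-positive curvature (\cite{Ishihara}; see also \cite[Theorem 1.1]{Nie}), so $-1\leq K_{I}\leq 0$.

Second, the vectors $e^{-u}\sigma_{x}$, $e^{-u}\sigma_{y}$ and the future unit normal form the \emph{frame} of $\sigma$, which we view as a map $\F:\Dd\rightarrow G$. By the Gauss-Weingarten equations, the coefficients of $\F^{-1}d\F$ are fixed continuous functions of $u$, $du$ and $f$.

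Third, lift $\sigma$ to $\Dd\times\R$. Its first component $\pi:(\Dd,I)\rightarrow(\Dd,h)$ does not decrease the length of tangent vectors. As $I$ is complete, $\pi$ is a covering, hence a diffeomorphism. Thus the lift has the form $(\pi,F\circ\pi)$, and $F:\Dd\rightarrow\R$ is $2$-Lipschitz for the Euclidean metric because its graph is space-like. So $F$ extends to $\overline{\Dd}$, and its graph over the unit circle projects to the \emph{curve at infinity} $\partial\sigma\subset\partial X$.

\subsection{Dependence on the quadratic differential} We denote by $B_{h}(p,R)$ the hyperbolic ball of centre $p$ and radius $R$.

\begin{lemma}\label{lm:schwarz}
Let $(I_{1},q_{1})$ and $(I_{2},q_{2})$ be the metrics and differentials of two maximal discs. For all $p\in\Dd$ and $R>0$,
\[
 \frac{I_{2}}{I_{1}}(p)\leq\Big(1+\sup_{B_{h}(p,R)}\big|\,|q_{2}|_{h}^{2}-|q_{1}|_{h}^{2}\,\big|\Big)\coth^{2}(R/2) \ .
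\]
\end{lemma}

\begin{proof}
Write $I_{2}=e^{2w}I_{1}$. Let $\Delta_{1}$ be the Laplacian of $I_{1}$ and $d$ the $I_{1}$-distance from $p$. The ball $B=\{d<R\}$ is relatively compact. Let $\eta\geq 0$ be any number such that $|q_{2}|_{I_{1}}^{2}\leq|q_{1}|_{I_{1}}^{2}+\eta$ on $B$. Subtracting the two Gauss equations gives, at the points of $B$ where $w\geq0$,
\[
 \Delta_{1}w=e^{2w}-1+|q_{1}|_{I_{1}}^{2}-e^{-2w}|q_{2}|_{I_{1}}^{2}\geq e^{2w}-1-\eta \ .
\]
We compare $w$ on $B$ with
\[
 \phi=\log\frac{\sinh R}{\cosh R-\cosh d}\geq\phi(p)=\log\coth(R/2)>0 \ .
\]
Since $I_{1}$ is a complete metric on the disc with curvature in $[-1,0]$, the function $\cosh d$ is smooth, and $\Delta_{1}\cosh d\leq 2\cosh d$ by Laplacian comparison. Hence
\[
 \Delta_{1}\phi\leq\frac{2\cosh d}{\cosh R-\cosh d}+\frac{\sinh^{2}d}{(\cosh R-\cosh d)^{2}}=e^{2\phi}-1 \ .
\]
As $\phi\to+\infty$ at $\partial B$, the function $w-\phi$ attains its maximum in $B$. If this maximum is positive, then at a maximum point $w>0$ and $\Delta_{1}w\leq\Delta_{1}\phi$, so $e^{2w}\leq e^{2\phi}+\eta\leq(1+\eta)e^{2\phi}$ there. In every case $e^{2(w-\phi)}\leq1+\eta$ on $B$, and therefore
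\begin{equation}\label{eq:eta}
 \frac{I_{2}}{I_{1}}(p)\leq(1+\eta)\coth^{2}(R/2) \ .
\end{equation}

Apply \eqref{eq:eta} first with the totally geodesic disc $(h,0)$ in place of $(I_{2},q_{2})$, with $\eta=0$ and $R\to\infty$. This gives $h\leq I_{1}$ everywhere. Consequently $B\subset B_{h}(p,R)$, and the supremum in the statement is an admissible value of $\eta$.
\end{proof}

\begin{prop}\label{prop:discs}
Let $\sigma_{n}$ and $\sigma$ be maximal discs with the same frame at $0$. If their differentials satisfy $q_{n}\to q$ locally uniformly, then their frames converge locally uniformly and $\partial\sigma_{n}\to\partial\sigma$ in the Hausdorff topology.
\end{prop}

\begin{proof}
Let $K\subset\Dd$ be compact. Lemma \ref{lm:schwarz}, used in both orders, gives
\[
 \limsup_{n\to\infty}\ \sup_{K}|u_{n}-u|\leq\log\coth(R/2)
\]
for every $R$. Thus $u_{n}-u\to0$ locally uniformly. The same then holds for $\Delta(u_{n}-u)$ by \eqref{eq:gauss}, and for $d(u_{n}-u)$ by the interior gradient estimate for Poisson's equation (\cite[Theorem 3.9]{GT}). So $\F_{n}^{-1}d\F_{n}\to\F^{-1}d\F$, and integrating along radii we get $\F_{n}\to\F$ locally uniformly.

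Now choose lifts $(\pi_{n},F_{n}\circ\pi_{n})$ and $(\pi,F\circ\pi)$ that agree at $0$. The former converge to the latter, so pointwise
\[
 |F_{n}\circ\pi-F\circ\pi|\leq2|\pi-\pi_{n}|+|F_{n}\circ\pi_{n}-F\circ\pi|\longrightarrow0 \ .
\]
The $2$-Lipschitz functions $F_{n}$ converge to $F$ pointwise on $\Dd$, hence uniformly on $\overline{\Dd}$. The curves at infinity therefore converge.
\end{proof}

\section{Augmented deformation space}\label{sec:aug}

\subsection{Regular structures} Let $\Sigma$ be a connected, oriented surface of negative Euler characteristic, closed or with finitely many punctures. We call a representation $\pi_{1}(\Sigma)\rightarrow\PSL(2,\R)$ \emph{Fuchsian} if it is the holonomy of a hyperbolic structure on the oriented surface $\Sigma$ in which each end is a cusp or is completed by a closed geodesic. Let $\rho=(\rho^{+},\rho^{-})$ be a pair of Fuchsian representations. For a non-trivial $a\in\pi_{1}(\Sigma)$ we denote by
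\[
 \xi_{\rho}(a)\in\RP\times\RP
\]
the pair of attracting fixed points of $\rho^{+}(a)$ and $\rho^{-}(a)$, where the fixed point of a parabolic counts as attracting. It depends continuously on $\rho(a)$: for a matrix $A\neq\mathrm{Id}$ in $SL(2,\R)$ with trace at least $2$ and largest eigenvalue $\lambda$, the attracting point is the kernel of the rank one matrix $A-\lambda\,\mathrm{Id}$.

The closure of the set of points $\xi_{\rho}(a)$ is the limit set of $\rho$. One completes it to a $\rho$-invariant achronal circle $\Gamma$ as follows. Let $\gamma$ be a loop around a puncture, with $\Sigma$ on its left, and let $\ell^{\pm}\geq0$ be the translation lengths of $\rho^{\pm}(\gamma)$. If both vanish nothing is added, and if just one vanishes the gap between $\xi_{\rho}(\gamma^{-1})$ and $\xi_{\rho}(\gamma)$ is filled by a light-like segment. In these cases the puncture has sign $\epsilon=0$. If both are positive, conjugate $\rho$ so that $\rho(\gamma)(x,y)=(e^{\ell^{+}}x,e^{\ell^{-}}y)$. The gap is then filled by one of the two \emph{sawteeth}
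\begin{align*}
 &([0,\infty]\times\{0\})\cup(\{\infty\}\times[0,\infty]) &&\text{(future-directed, $\epsilon=+1$)},\\
 &(\{0\}\times[0,\infty])\cup([0,\infty]\times\{\infty\}) &&\text{(past-directed, $\epsilon=-1$)},
\end{align*}
and the rest of $\Gamma$ lies in $[-\infty,0]^{2}$. Setting $\nu(+1)=0$ and $\nu(-1)=\infty$, we have in particular
\begin{equation}\label{eq:saw}
 \Gamma\cap\big((0,\infty)\times\RP\big)=(0,\infty)\times\{\nu(\epsilon)\} \ .
\end{equation}

The quotient by $\rho$ of the domain of dependence of $\Gamma$ is a \emph{regular} GHM anti-de Sitter structure on $\Sigma\times\R$. It determines the pair $(\rho,\Gamma)$ up to the action of $G$. The two descriptions mentioned in the introduction are the following.

\begin{teo}[\cite{Mess}, \cite{KS}, \cite{Treg}]\label{thm:param}
Marked regular structures on $\Sigma\times\R$ are in bijection with each of the following sets:
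\begin{enumerate}[(i)]
 \item pairs of conjugacy classes of Fuchsian representations, together with a sign $\epsilon=\pm1$ at each puncture where $\ell^{+}\ell^{-}>0$;
 \item pairs $(Y,q)$, where $Y=\Dd/j(\pi_{1}(\Sigma))$ is a marked complete hyperbolic surface of finite area and $q$ is a holomorphic quadratic differential on $Y$ with at most double poles at the punctures.
\end{enumerate}
The structure associated to $(Y,q)$ comes from a maximal disc $\sigma$ whose differential is the lift of $q$, through $\sigma\circ j(a)=\rho(a)\circ\sigma$ and $\Gamma=\partial\sigma$. At a puncture, the residue of $q$ (the coefficient of $z^{-2}dz^{2}$) and the triple $(\ell^{+},\ell^{-},\epsilon)$ determine each other.
\end{teo}

\subsection{The augmented space and its topology} A multi-curve $\D$ on $S$ is a possibly empty set of disjoint, essential, pairwise non-homotopic simple closed curves, taken up to isotopy. A point of $\GH(S,\D)^{reg}$ is a choice of regular structure on each component of $S\setminus\D$ such that the two sides of each curve of $\D$ carry the same triple $(\ell^{+},\ell^{-},\epsilon)$. In other words, the two boundary loops have conjugate holonomies and the same type of sawtooth. The union of these strata is $\GH(S)^{aug}$.

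Theorem \ref{thm:param} identifies $\GH(S)^{aug}$, compatibly with changes of marking, with the bundle $\V(S)$ over the augmented Teichm\"uller space $\T(S)^{aug}$ whose fibre over a noded surface consists of its \emph{regular} quadratic differentials: those with at most double poles and equal residues on the two sides of each node. By definition (\cite[Section 2.2]{TFN}), $\GH(S)^{aug}$ carries the topology of $\V(S)$. This topology is first countable, and we use two standard facts about it, both concerning Riemann surfaces only (see \cite{HK}, in particular Sections 2--4 and 7).

\begin{enumerate}
 \item[(V1)] The union $\T(S)^{aug,\D}$ of the strata indexed by the subsets of $\D$ is open in $\T(S)^{aug}$, and $\T(S)^{aug,\D}/G_{\D}$ is a manifold of real dimension $6g-6$. The regular quadratic differentials form a complex vector bundle $E$ of rank $3g-3$ over this manifold, and the restriction of $\V(S)$ to $\T(S)^{aug,\D}$ is the pull-back of $E$.
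 \item[(V2)] If $(Y_{n},q_{n})\to(Y,q)$ in $\V(S)$ and $Y$ is pinched along $\D'$, then for large $n$ the surface $Y_{n}$ is pinched along a subset of $\D'$. For suitable representatives of the markings, the hyperbolic metrics and the differentials converge smoothly on compact subsets of $S\setminus\D'$.
\end{enumerate}

Proposition \ref{prop:discs} now gives the convergence statement of \cite{Tdeg}, for sequences in any stratum.

\begin{prop}\label{prop:conv}
Let $\D''\subset\D'$, and let $\mu_{n}\in\GH(S,\D'')^{reg}$ converge to $\mu\in\GH(S,\D')^{reg}$. Let $\Sigma$ be a component of $S\setminus\D'$ and $\Sigma'$ the component of $S\setminus\D''$ containing it. Then $\mu$ on $\Sigma$ and $\mu_{n}$ on $\Sigma'$ are represented by pairs $(\rho,\Gamma)$ and $(\rho_{n},\Gamma_{n})$ such that $\rho_{n}(a)\to\rho(a)$ for all $a\in\pi_{1}(\Sigma)$ and $\Gamma_{n}\to\Gamma$ in the Hausdorff topology.
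\end{prop}

\begin{proof}
Choose markings as in (V2) and fix a tangent direction at a point of $\Sigma$. Uniformise the hyperbolic metric of $\mu$ on $\Sigma$ and that of $\mu_{n}$ on $\Sigma'$ by $\Dd$, so that the positive real direction at $0$ covers the chosen one. Let $j$, $j_{n}$ be the deck representations and $\tilde{q}$, $\tilde{q}_{n}$ the lifted differentials. The inclusion $\Sigma\subset\Sigma'$ lifts to maps $\iota_{n}:\Dd\rightarrow\Dd$ that fix $0$ and the positive real direction there, and satisfy $\iota_{n}\circ j(a)=j_{n}(a)\circ\iota_{n}$.

By (V2), $\iota_{n}^{*}h\to h$ and $\iota_{n}^{*}\tilde{q}_{n}\to\tilde{q}$ smoothly on compact sets. In particular $d_{0}\iota_{n}\to\mathrm{Id}$. Since $\iota_{n}$ intertwines the exponential maps of $\iota_{n}^{*}h$ and $h$ at $0$, it tends to the identity smoothly on compact sets. Hence $j_{n}(a)\to j(a)$, and $\tilde{q}_{n}\to\tilde{q}$ locally uniformly.

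Move the maximal discs $\sigma_{n}$ and $\sigma$ of Theorem \ref{thm:param} by elements of $G$ so that their frames agree at $0$. By Proposition \ref{prop:discs}, the frames converge and $\Gamma_{n}\to\Gamma$. Finally, $\rho_{n}(a)$ is the element of $G$ taking the frame of $\sigma_{n}$ at $0$ to that of $\sigma_{n}\circ j_{n}(a)$ at $0$, so it converges to $\rho(a)$.
\end{proof}

\section{Fenchel-Nielsen coordinates}\label{sec:FN}

Fix a pants decomposition $\PP$ of $S$. For each $\gamma\in\PP$ choose an orientation and a lift to the universal cover, and write $\gamma$ also for the corresponding element of $\pi_{1}(S)$. Two lifted pairs of pants meet along this lift. Pick one further boundary line of the left one and one of the right one, and let $\alpha$ and $\beta$, respectively, be generators of their stabilisers.

Let $\mu\in\GH(S,\D')^{reg}$ with $\D'\subset\PP$, and let $(\rho,\Gamma)$ represent $\mu$ on the component of $S\setminus\D'$ containing the pair of pants to the left of $\gamma$. The fundamental group of this component contains $\gamma$ and $\alpha$, and also $\beta$ if $\gamma\notin\D'$. Let $\ell^{\pm}$ be the translation lengths of $\rho^{\pm}(\gamma)$. When both are positive, there is a unique element of $G$ sending $\xi_{\rho}(\gamma^{-1})$, $\xi_{\rho}(\gamma)$, $\xi_{\rho}(\alpha)$ to $(0,0)$, $(\infty,\infty)$, $(-1,-1)$. After applying it we say that $(\rho,\Gamma)$ is in \emph{normal position}, and we have
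\begin{equation}\label{eq:normal}
 \rho(\gamma)(x,y)=(e^{\ell^{+}}x,e^{\ell^{-}}y) \ .
\end{equation}
If $\gamma\notin\D'$, then both lengths are positive, and we define $t^{\pm}\in\R$ by
\begin{equation}\label{eq:twist}
 \xi_{\rho}(\beta)=(e^{t^{+}},e^{t^{-}})\qquad\text{in normal position.}
\end{equation}
In terms of the idempotents $e^{\pm}=(1\pm\tau)/2$ of $\B$, the \emph{$\B$-length} and the \emph{$\B$-twist-bend parameter} of $\gamma$ are
\[
 \ell_{\B}(\gamma)=\ell^{+}e^{+}+\ell^{-}e^{-} \ ,\qquad \tw_{\B}(\gamma)=t^{+}e^{+}+t^{-}e^{-} \ .
\]
Note that $\ell_{\B}(\gamma)\in\C^{+}$ exactly when $\ell^{+},\ell^{-}>0$.

Thus $\tw_{\B}(\gamma)$ is the logarithm of the cross ratio of $\xi_{\rho}(\gamma)$, $\xi_{\rho}(\alpha)$, $\xi_{\rho}(\gamma^{-1})$, $\xi_{\rho}(\beta)$. This covers both definitions in \cite[Section 3]{TFN}. In the notation used there, $(\gamma,\alpha,\beta)$ is $(r_{1},s_{1}^{-1},t_{2})$ when two pairs of pants are glued, and $(r,s^{-1},Br^{-1}B^{-1})$, with $B$ the stable letter, when one is glued to itself.

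\begin{lemma}\label{lm:strata}
The stratum $\GH(S,\D')^{reg}$ is in bijection with the set of all choices of
\begin{itemize}
 \item $(\ell^{+},\ell^{-},t^{+},t^{-})\in(0,\infty)^{2}\times\R^{2}$ for each curve of $\PP\setminus\D'$;
 \item $(\ell^{+},\ell^{-},\epsilon)$ for each curve of $\D'$, where $\ell^{\pm}\geq0$, with $\epsilon=\pm1$ if $\ell^{+}\ell^{-}>0$ and $\epsilon=0$ otherwise.
\end{itemize}
The powers of the Dehn twist about a curve of $\PP\setminus\D'$ replace its parameters $t^{\pm}$ by $t^{\pm}+k\ell^{\pm}$, $k\in\Z$, and change nothing else. The Dehn twists about curves of $\D'$ act trivially on the stratum.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:param}(i), this is the classical Fenchel-Nielsen construction (\cite{Abikoff}) in each factor. A hyperbolic pair of pants is determined by three arbitrary boundary lengths in $[0,\infty)$. In normal position, the marked gluings along $\gamma$ differ by the maps $x\mapsto e^{s}x$, $s\in\R$. Such a map adds $s$ to the twist of $\gamma$. It does not affect the twist of any other curve, which is read from two lifted pairs of pants glued along that curve. Powers of the Dehn twist correspond to integer multiples $s$ of the length. A Dehn twist about a curve of $\D'$ is isotopic to the identity on each component of $S\setminus\D'$.
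\end{proof}

\section{Coordinates on the augmented moduli space}\label{sec:main}

Let $\D'\subset\D\subset\PP$ and $\mu\in\GH(S,\D')^{reg}$. For $\gamma\in\D$, the imaginary part and the modulus of $\ell_{\B}(\gamma)$ are
\[
 b=\frac{\ell^{+}-\ell^{-}}{2} \ ,\qquad r=\sqrt{\ell^{+}\ell^{-}} \ .
\]
If $\gamma\notin\D'$, we also write $2\pi\,\tw_{\B}(\gamma)/\ell_{\B}(\gamma)=\theta+\tau c$, that is,
\[
 \theta=\pi\Big(\frac{t^{+}}{\ell^{+}}+\frac{t^{-}}{\ell^{-}}\Big) \ ,\qquad
 c=\pi\Big(\frac{t^{+}}{\ell^{+}}-\frac{t^{-}}{\ell^{-}}\Big) \ .
\]
The four coordinates attached to $\gamma$ in \cite[Definition 4.3]{TFN} are
\begin{equation}\label{eq:H}
 \HH(\gamma)=(b,r\omega)\in\R\times\R^{3} \ ,\qquad
 \omega=\begin{cases}
 \Big(\dfrac{\cos\theta}{\cosh c},\dfrac{\sin\theta}{\cosh c},\tanh c\Big) & \text{if $\gamma\notin\D'$,}\\[2mm]
 (0,0,\epsilon) & \text{if $\gamma\in\D'$,}
 \end{cases}
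\end{equation}
and the map of Theorem A is
\begin{equation}\label{eq:Phi}
 \Phi_{\PP,\D}(\mu)=\Big(\big(\ell_{\B}(\gamma),\tw_{\B}(\gamma)\big)_{\gamma\in\PP\setminus\D}\, ,\ \big(\HH(\gamma)\big)_{\gamma\in\D}\Big) \ .
\end{equation}

\begin{proof}[Proof of Theorem A]
The group $G_{\D}$ preserves each stratum of $\GH(S)^{aug,\D}$. By (V1) this set is open, and its quotient by $G_{\D}$ is the total space of $E$, a manifold of real dimension $12g-12$. The target of $\Phi_{\PP,\D}$ is an open subset of $\R^{12g-12}$. By Brouwer's invariance of domain, a continuous injection between manifolds of the same dimension is open. So it is enough to show that $\Phi_{\PP,\D}$ is well defined, bijective and continuous.

\medskip
\noindent\emph{The map is well defined and bijective.} By Lemma \ref{lm:strata}, a point of $\GH(S)^{aug,\D}/G_{\D}$ amounts to an independent choice for each curve of $\PP$. For a curve outside $\D$ the choice is a point of $\C^{+}\times\B$. For a curve of $\D$ it is either $(\ell^{+},\ell^{-},\theta\bmod2\pi,c)$ with $\ell^{\pm}>0$, or, if the curve is pinched, a triple $(\ell^{+},\ell^{-},\epsilon)$.

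The map $(\ell^{+},\ell^{-})\mapsto(b,r)$ is a bijection from $[0,\infty)^{2}$ to $\R\times[0,\infty)$, with inverse $\ell^{\pm}=\sqrt{b^{2}+r^{2}}\pm b$. The map $(\theta\bmod2\pi,c)\mapsto\omega$ is Mercator's parameterisation of the unit sphere minus its poles. Let $L\subset\R^{3}$ be the line through the poles. Then $\HH$ sends the choices of the first kind bijectively onto $\R\times(\R^{3}\setminus L)$, and those of the second kind bijectively onto $\R\times L$.

\medskip
\noindent\emph{The map is continuous.} It suffices to check this before taking the quotient. Let $\mu_{n}\to\mu$ in $\GH(S)^{aug,\D}$, with $\mu\in\GH(S,\D')^{reg}$. Discarding finitely many terms and splitting the sequence into finitely many subsequences, we may assume that all $\mu_{n}$ lie in one stratum $\GH(S,\D'')^{reg}$, with $\D''\subset\D'$. Fix $\gamma\in\PP$; its parameters for $\mu_{n}$ will carry an index $n$.

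Apply Proposition \ref{prop:conv} to the component of $S\setminus\D'$ containing the pair of pants to the left of $\gamma$. We get $\ell_{n}^{\pm}\to\ell^{\pm}$, hence $b_{n}\to b$ and $r_{n}\to r$. If $r>0$, the points $\xi_{\rho_{n}}(\gamma^{-1})$, $\xi_{\rho_{n}}(\gamma)$, $\xi_{\rho_{n}}(\alpha)$ converge to the corresponding points for $\rho$, which are distinct in each factor. So the normalising elements of $G$ converge, and we may assume that $(\rho,\Gamma)$ and, for large $n$, the pairs $(\rho_{n},\Gamma_{n})$ are in normal position. There are three cases.

\smallskip
\noindent\emph{Case 1: $\gamma\notin\D'$.} Here $r>0$ and $\xi_{\rho_{n}}(\beta)\to\xi_{\rho}(\beta)$. Thus $t_{n}^{\pm}\to t^{\pm}$ by \eqref{eq:twist}, and the coordinates attached to $\gamma$ converge.

\smallskip
\noindent\emph{Case 2: $\gamma\in\D'$ and $r=0$.} Since $\|\omega_{n}\|\leq1$, we have $(b_{n},r_{n}\omega_{n})\to(b,0)=\HH(\gamma)$.

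\smallskip
\noindent\emph{Case 3: $\gamma\in\D'$ and $r>0$.} Now $\epsilon=\pm1$, and we must show that $\omega_{n}\to(0,0,\epsilon)$. A sequence of points $(x_{n},y_{n})\in\Gamma_{n}$ can accumulate only on $\Gamma$. By \eqref{eq:saw},
\begin{equation}\label{eq:key}
 (x_{n},y_{n})\in\Gamma_{n}\quad\text{and}\quad 1\leq x_{n}\leq e^{\ell_{n}^{+}}\qquad\Longrightarrow\qquad y_{n}\to\nu(\epsilon)\ \text{ in }\RP \ .
\end{equation}

If $\gamma\in\D''$, then $(1,\nu(\epsilon_{n}))\in\Gamma_{n}$. So $\epsilon_{n}=\epsilon$ for large $n$, as required.

If $\gamma\notin\D''$, then $\Gamma_{n}$ contains the orbit of $\xi_{\rho_{n}}(\beta)$ under $\rho_{n}(\gamma)$. By \eqref{eq:normal} and \eqref{eq:twist}, this orbit consists of the points
\[
 \big(e^{t_{n}^{+}+k\ell_{n}^{+}},\,e^{t_{n}^{-}+k\ell_{n}^{-}}\big) \ ,\qquad k\in\Z \ .
\]
Let $(x_{n},y_{n})$ be the one with $0\leq\log x_{n}<\ell_{n}^{+}$. The integer $k$ cancels in the formula for $c_{n}$, so
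\[
 c_{n}=\pi\Big(\frac{\log x_{n}}{\ell_{n}^{+}}-\frac{\log y_{n}}{\ell_{n}^{-}}\Big) \ .
\]
The first quotient lies in $[0,1)$, and $\ell_{n}^{-}\to\ell^{-}>0$. By \eqref{eq:key}, $\log y_{n}\to-\infty$ if $\epsilon=+1$, and $\log y_{n}\to+\infty$ if $\epsilon=-1$. Hence $\epsilon c_{n}\to+\infty$, and $\omega_{n}\to(0,0,\epsilon)$ by \eqref{eq:H}.
\end{proof}

\end{document}
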